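\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\def\pf{\noindent{\bf Proof:} }
\def\eproof{\hfill$\Box$\medskip}

\title{Generating Atoroidal Link Projections by Counting Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bridgeman's theorem on cutting open a triangle of an
atoroidal link projection. We deduce, as he did, that apart from four
exceptions every atoroidal projection comes from an antiprism by repeated
surgery. The proof counts the edges leaving sets of vertices and ends with a
single use of the submodular inequality.
\end{abstract}

\section{Introduction}

Tables of links are built from tables of their projections, and since Conway's
work \cite{C} it has been usual to assemble projections from a few
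indecomposable pieces. Bridgeman \cite{Br} took as pieces the {\em atoroidal
graphs} and described a surgery which adds one vertex to such a graph. His main
theorem says when surgery can be undone: if a triangle has a {\em simple}
vertex, then either the graph stays atoroidal when cut open there, or the other
two vertices are simple and it stays atoroidal when cut open at either of them.
It follows that surgery generates all atoroidal graphs, with four exceptions,
from the antiprisms. We prove both statements here, as Theorems \ref{main} and
\ref{gen}.

The proof in \cite{Br} lists the trivial curves that meet the graph six times,
produces two non-trivial ones, isotopes them until they meet twice, and rules
out four configurations. Brinkmann, Greenberg, Greenhill, McKay, Thomas and
Wollan \cite{BG} later proved a dual generation theorem for quadrangulations,
and Erokhovets \cite{E} refined it in the language of ideal right-angled
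polyhedra. There is also a route through Tutte's work. The non-exceptional
atoroidal graphs are the medial graphs of the 3-connected planar graphs (see
\cite{BG} and \cite{W}). Under this correspondence Theorem \ref{main} is a
planar form of Tutte's triangle lemma (\cite{T2}, \cite[Lemma 8.7.7]{O}), and
Theorem \ref{gen} is a form of his wheel theorem \cite{T1}.

We use none of these results and never leave the projection itself. Six edges
leave a triangle. If cutting open at a simple vertex fails, a one-line count
gives a set of vertices with six outgoing edges which contains the far ends of
exactly three consecutive edges from the triangle. Failure at a second vertex
gives a second such set, and submodularity then yields $14\le 12$. No isotopies
or case distinctions enter this argument, nor do medial graphs, duality or rank
functions.

Playing two obstructions against each other is the plan of \cite{Br}. Doing so
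by submodularity is an old idea, familiar from the proof of the triangle lemma
and from the theory of splitting off edges; see \cite{D} for recent work on
splitting vertices of even regular graphs. What I offer is the short argument
that this idea gives in the present setting. I know \cite{BG} and \cite{E}
through their statements and have not compared their proofs with mine line by
line.

\section{Link Projections}

\subsection*{Curves}

The terminology is that of \cite{Br}. A {\em graph} $G$ is a finite non-empty
4-valent graph in $S^2$, with vertex set $V$. Loops and multiple edges are
allowed. An {\em $n$-curve} is a simple closed curve that avoids $V$ and crosses
$G$ at $n$ points. It is {\em trivial} if one of the two disks it bounds meets
$G$ in the empty set, one arc, two disjoint arcs, or two arcs crossing at one
vertex.

\begin{defn}
$G$ is {\em atoroidal} if its $0$-curves, $2$-curves and $4$-curves are all
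trivial.
\end{defn}

The condition on $0$-curves makes an atoroidal graph connected. We count a
single circle as an atoroidal graph. All other graphs below have a vertex in
every component.

\subsection*{Cuts}

For $X\subseteq V$ let $d(X)$ be the number of edges with exactly one end in
$X$. If $X$ spans $e(X)$ edges then $d(X)=4|X|-2e(X)$, so $d(X)$ is even. Also
$d(X)=d(V-X)$, and checking one edge at a time gives the {\em submodular
inequality}
\[
d(X\cap Y)+d(X\cup Y)\le d(X)+d(Y).
\]

\begin{lemma}\label{cuts}
A graph with at least four vertices is atoroidal if and only if
\[
d(X)\ge 6\quad\text{whenever }|X|\ge2\text{ and }|V-X|\ge2. \tag{$*$}
\]
In that case it has no loops or multiple edges.
\end{lemma}

\pf Let $G$ be atoroidal, and let $X$ be a non-empty proper subset of $V$ with
$d(X)\le4$. The boundary of a thin neighborhood of the subgraph spanned by $X$
consists of disjoint curves. Together they cross each edge leaving $X$ once and
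otherwise miss $G$. Any of them that meets $G$ has vertices on both sides, so it
is not a $2$-curve. Crossing numbers are even and $G$ is connected, so exactly
one of the curves meets $G$, it does so four times, and it separates $X$ from
$V-X$. As it is trivial, one of these sets is a single vertex. This proves
$(*)$.

Now assume $(*)$. Any two vertices then span at most one edge, which excludes
loops and multiple edges. If $n\le4$, one of the disks bounded by an $n$-curve
contains at most one vertex. If it contains none, it meets $G$ in at most two
disjoint arcs. If it contains one, the four edges at that vertex all leave the
disk and account for all the crossings. Either way the curve is trivial.
\eproof

\section{Structure of Atoroidal Graphs}

\subsection*{Exceptional and Hyperbolic Graphs}

The first half of the last proof applies to any number of vertices. It shows
that an atoroidal graph with two or three vertices has $d(\{x\})=4$ for each
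vertex $x$, and so has no loop. The only candidates with fewer than four
vertices are therefore the circle, the figure $8$, four parallel edges (the Hopf
link) and the doubled triangle (the trefoil). The second half of the proof shows
that all four are atoroidal. These are the {\em exceptions}, and the remaining
atoroidal graphs are called {\em hyperbolic}. Having no loops or multiple edges,
a hyperbolic graph has at least five vertices.

\begin{lemma}\label{faces}
In a hyperbolic graph $d(X)\ge4$ for every non-empty proper $X\subset V$, every
face is bounded by a cycle, and every $3$-cycle bounds a face.
\end{lemma}

\pf The first claim follows from $(*)$ and the absence of loops. For a vertex
$x$, each component of $G-x$ thus sends at least four edges to $x$, so there is
only one. Hence $G$ is 2-connected and its faces are bounded by cycles. If $I$
and $O$ are the sets of vertices strictly on the two sides of a $3$-cycle, then
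$d(I)+d(O)=6$. So one of them is empty, and that side is a face.
\eproof

\subsection*{Surgery}

Let $H$ be an atoroidal graph with a face that has at least four vertices, and
take three consecutive edges of this face. {\em Surgery} pinches the first and
third together across the face, forming a new vertex $v$. The middle edge and
$v$ then span a {\em triangle}, that is, a face with three vertices.

\begin{defn}
A vertex $v$ of a triangle $T=uvw$ is {\em simple} if the faces adjacent to $T$
along $uv$ and along $vw$ each have at least four vertices.
\end{defn}

No face of an exception has four vertices, so surgery and simple vertices
concern only hyperbolic graphs.

\begin{lemma}\label{surgery}
If $G$ is obtained from an atoroidal graph $H$ by surgery, then $G$ is
hyperbolic and the new vertex $v$ is simple.
\end{lemma}

\pf The four neighbors of $v$ are distinct by Lemma \ref{faces}, so $G$ has no
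loops or multiple edges. Thus $(*)$ holds in $G$ when $X$ or its complement has
exactly two vertices. Otherwise both have at least three, and we may assume
$v\notin X$. At least six edges leave $X$ in $H$, and pinching cannot lower this
number. So $G$ satisfies $(*)$. The faces on the far sides of the pinched edges
had at least three vertices and have gained $v$, so $v$ is simple.
\eproof

To reverse surgery, let $T=uvw$ be a triangle of a hyperbolic graph $G$. List
the six edges leaving $T$ in their cyclic order as
\[
up_1,\quad up_2,\quad vp_3,\quad vp_4,\quad wp_5,\quad wp_6 .
\]
The $p_i$ lie outside $T$, though they need not all be different. The faces
adjacent to $T$ run along $p_2uvp_3$, along $p_4vwp_5$ and along $p_6wup_1$.
{\em Cutting open} at $v$ removes $v$ and turns the paths $uvp_3$ and $wvp_4$
into edges $up_3$ and $wp_4$. Call the result $G_v$. It has a face running
through the four distinct vertices $p_3,u,w,p_4$. If $G_v$ is atoroidal, surgery
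on this face returns $G$.

\section{Partial Ordering}

Write $H\prec G$ if a sequence of surgeries, possibly empty, leads from $H$ to
$G$. Theorem \ref{main} will show that a graph with a simple vertex is never
initial in this order, so we first find the graphs that have none.

For $n\ge3$ let $T_n$ be the graph of the $n$-gonal antiprism, which is the usual
projection of the $(3,n)$ torus link. Its vertices are $x_i$ for
$i\in\mathbb Z/2n$, and its edges are $x_ix_{i+1}$ and $x_ix_{i+2}$. Its faces
are two $n$-gons and a band of triangles $x_{i-1}x_ix_{i+1}$. In particular
$T_3$ is the octahedron.

\begin{lemma}\label{initial}
The hyperbolic graphs without simple vertices are exactly the $T_n$.
\end{lemma}

\pf Observe that a hyperbolic graph has no simple vertex precisely when every
triangle shares edges with at least two other triangles. The latter holds in
$T_n$. To check $(*)$ for $T_n$, take $X$ as in that condition. If $X$ is an
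interval of $\mathbb Z/2n$, three edges leave it at each end. If it is a parity
class, all $2n$ edges $x_ix_{i+1}$ leave it. Otherwise at least four edges
$x_ix_{i+1}$ and at least one edge $x_ix_{i+2}$ leave it, and $d(X)\ge6$ because
$d(X)$ is even.

Conversely let $G$ be hyperbolic without simple vertices. By Euler's formula it
has $|V|+2$ faces with $4|V|$ sides in all, so it has a triangle. By the
observation there is a cyclic sequence of $m\ge3$ distinct triangles $t_i$ in
which $t_i$ and $t_{i+1}$ share an edge $e_i$. The faces can be colored like a
checkerboard, so $m=2n\ge4$. Let $x_i$ be the common end of $e_{i-1}$ and $e_i$.
It lies on $t_{i-1}$, $t_i$ and $t_{i+1}$.

Suppose two of the $x_i$ coincide. That vertex lies on four triangles, so it and
its neighbors form a set $X$ of five vertices spanning at least eight edges.
Then $d(X)\le4$, and $(*)$ gives $|V|\le6$. As $K_5$ is not planar, $|V|=6$.
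Each vertex is joined to all but one of the others, so $G$ is the octahedron
$T_3$.

Suppose the $x_i$ are distinct. Then $e_i=x_ix_{i+1}$ and
$t_i=x_{i-1}x_ix_{i+1}$. The three triangles at $x_i$ use all four of its edges,
so its four neighbors are $x_{i\pm1}$ and $x_{i\pm2}$, and $n\ge3$. Since $G$ is
connected it has no other vertices or edges. The $t_i$ form the band of an
antiprism, and $G=T_n$.
\eproof

We now prove the main theorem, using the labels $p_1,\dots,p_6$ introduced
above.

\begin{lemma}\label{key}
Let $v$ be a simple vertex of a triangle $T=uvw$ in a hyperbolic graph $G$. If
$G_v$ is not atoroidal, then the vertices outside $T$ can be partitioned into
sets
\[
A\supseteq\{p_1,p_2,p_3\},\qquad B\supseteq\{p_4,p_5,p_6\},
\qquad\text{with } d(A)=d(B)=6 .
\]
\end{lemma}

\pf Let $d'$ count outgoing edges in $G_v$. Note that $d'(X)=d(X)$ when $X$ is
disjoint from $T$. By Lemma \ref{cuts} the vertices of $G_v$ fall into two
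parts, each of size at least two, joined by at most four edges. Neither part is
disjoint from $T$, because $G$ satisfies $(*)$. So the parts are $A\cup\{u\}$
and $B\cup\{w\}$, with $A$ and $B$ non-empty.

The neighbors of $u$ in $G_v$ are $w,p_1,p_2,p_3$. They are distinct: if $p_3$
were $p_1$ or $p_2$, the $3$-cycle $uvp_3$ would bound a face and $v$ would not
be simple. If $k$ of the vertices $p_1,p_2,p_3$ lie in $A$, then
\[
d(A)=d'(A)=d'(A\cup\{u\})+k-(4-k)\le 2k .
\]
Since $d(A)\ge4$ we have $k\ge2$. Hence $|A|\ge2$, so $d(A)\ge6$, and this forces
$k=3$ and $d(A)=6$. The same argument with $w$ in place of $u$ applies to $B$.
\eproof

\begin{thm}[Bridgeman]\label{main}
Let $v$ be a simple vertex of a triangle $T=uvw$ in an atoroidal graph $G$. Then
either $G_v$ is atoroidal, or $u$ and $w$ are both simple and $G_u$ and $G_w$
are both atoroidal.
\end{thm}

\pf Suppose $G_v$ is not atoroidal, and take $A$ from Lemma \ref{key}. It
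contains $p_1$ but not $p_6$, so the face along $p_6wup_1$ has at least four
vertices. So do the other two faces adjacent to $T$, and therefore $u$ and $w$
are simple.

Suppose $G_u$ is not atoroidal either. Lemma \ref{key}, applied at $u$, gives a
set $C$ disjoint from $T$ with $d(C)=6$ which contains $p_2,p_3,p_4$ and none of
$p_5,p_6,p_1$. The set $A\cap C$ contains the distinct vertices $p_2$ and $p_3$,
so $d(A\cap C)\ge6$. The set $A\cup C$ contains $p_1,p_2,p_3,p_4$ but not the
distinct vertices $p_5$ and $p_6$. Adding the vertices of $T$ to it removes four
outgoing edges and creates two, so
\[
d(A\cup C)=d(A\cup C\cup\{u,v,w\})+2\ge8
\]
by $(*)$. Thus
\[
14\le d(A\cap C)+d(A\cup C)\le d(A)+d(C)=12,
\]
a contradiction. So $G_u$ is atoroidal, and by symmetry so is $G_w$.
\eproof

\section{Enumeration}

\begin{thm}[Bridgeman]\label{gen}
A graph is atoroidal if and only if it is one of the four exceptions or is
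obtained from some $T_n$, $n\ge3$, by a sequence of surgeries. The initial
objects of $\prec$ are exactly the exceptions and the $T_n$.
\end{thm}

\pf The graphs listed are atoroidal by Lemmas \ref{surgery} and \ref{initial}.
The exceptions and the $T_n$ have no simple vertices, so they are initial by
Lemma \ref{surgery}. Any other atoroidal graph $G$ has a simple vertex by Lemma
\ref{initial}. By Theorem \ref{main} it can be cut open to an atoroidal graph
with one vertex fewer, from which $G$ is recovered by surgery. So $G$ is not
initial. The smaller graph admits a surgery and is therefore hyperbolic, and
induction on the number of vertices gives $T_n\prec G$ for some $n$.
\eproof

The hyperbolic graphs with $N$ vertices are thus found by performing every
surgery on those with $N-1$ vertices, and adding $T_{N/2}$ when $N$ is even and
at least $6$.

\begin{thebibliography}{99}

\bibitem{Br} M. Bridgeman, {\em The structure and enumeration of link
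projections}, arXiv:math/9411211 (1994).

\bibitem{BG} G. Brinkmann, S. Greenberg, C. Greenhill, B. D. McKay, R. Thomas
and P. Wollan, {\em Generation of simple quadrangulations of the sphere},
Discrete Math. 305 (2005), 33--54.

\bibitem{C} J. H. Conway, {\em An enumeration of knots and links, and some of
their algebraic properties}, in Computational Problems in Abstract Algebra,
Pergamon, 1970, 329--358.

\bibitem{D} S. Das, I. Fosberry, J. Mercer and E. Panzer, {\em Generating highly
connected even regular graphs and the number of small cuts}, arXiv:2611.37412
(2026).

\bibitem{E} N. Yu. Erokhovets, {\em Three-dimensional right-angled polytopes of
finite volume in the Lobachevsky space: combinatorics and constructions}, Proc.
Steklov Inst. Math. 305 (2019).

\bibitem{O} J. Oxley, {\em Matroid Theory}, second edition, Oxford University
Press, 2011.

\bibitem{T1} W. T. Tutte, {\em A theory of 3-connected graphs}, Indag. Math. 23
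(1961), 441--455.

\bibitem{T2} W. T. Tutte, {\em Connectivity in matroids}, Canad. J. Math. 18
(1966), 1301--1324.

\bibitem{W} I. Whitehead, {\em A note on right-angled, ideal hyperbolic
polyhedra}, arXiv:2609.05389 (2026).

\end{thebibliography}

\end{document}
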